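\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\qlf}{q^{LF}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Capacity Floors through Profit Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Zou26} gives conditions under which a regulator who controls a
monopolist's capacity, but not its output, can do no better than a single
capacity floor that every cost type accepts. We give a short proof of this
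theorem under the same hypotheses. Any feasible mechanism can be replaced by a
floor that leaves the least efficient type's profit unchanged and weakly raises
the profit of every other type. A tangent-line inequality and one integration by
parts then show that welfare weakly rises too. The proof needs no optimal
control, no multipliers, and no division of types into regions. It also covers
capacity schedules that are not piecewise smooth, and it extends to lotteries
and money burning.
\end{abstract}

{\small
\begin{description}
\item[Keywords:] capacity floor, monopoly regulation, delegation, single
crossing, majorization
\item[JEL Classification Codes:] D82, L43, L51
\end{description}}

\section{Introduction}

A regulator who can tell a monopolist how much capacity to build may be unable
to tell it how much to sell. If the firm's cost is private and transfers are
ruled out, a policy amounts to a set of capacities from which the firm may pick.
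Such a set can have many gaps, can drive costly firms out of the market, and can
leave capacity idle. \citet{Zou26} shows that the regulator nevertheless has
only one number to choose. When consumer surplus is concave and the cost density
does not fall too fast, some minimum capacity requirement is optimal and keeps
every type in business. Why does a floor do as well as every other set?

The existing proof, the only one we know of, answers by optimal control. It
fixes the profit of the highest-cost type and builds a costate and a multiplier
separately on three regions of types. It then checks the sign and integrability
of the multiplier, maximizes a kinked Hamiltonian over tight and slack
capacities, and verifies a transversality condition.

We replace that construction with an observation about the firm
(Lemma~\ref{lem:profit}). Given any feasible mechanism, consider the floor that
gives the highest-cost type the same profit. \emph{Every type weakly prefers
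this floor to the mechanism.} A type whose capacity was above the floor can keep
it. A capacity that was offered below the floor is no better than the floor for
the highest-cost type. It is then no better for any other type, since lower
costs make extra capacity more valuable.

One integration by parts turns this ranking of profits into a ranking of
welfare, and it only remains to pick the best floor from a compact interval
(Theorem~\ref{thm:floor}). The comparison treats shutdown, full utilization, and
idle capacity together. Adding Jensen's inequality shows that the same floor is
optimal when the regulator can also use lotteries and money burning
(Proposition~\ref{prop:lottery}).

\paragraph{Related Literature.}
The argument draws on two bodies of work, one on regulation without transfers
and one on indirect utilities and majorization.

\smallskip
\noindent{\it Monopoly Regulation without Transfers.}
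\citet{BM82} introduce the regulation problem with privately known cost.
\citet{AM08} and \citet{KZ25} study its no-transfer version as a delegation
problem. \citet{AB22} find conditions for the optimality of price caps under a
participation constraint, extending the Lagrangian methods of \citet{AWA06} and
\citet{AB13}. Output is contractible in those models of regulation.

The closest work is \citet{Zou26}, to whom the model and Theorem~\ref{thm:floor}
are due. We keep three ingredients of that paper's proof: matching the
highest-cost type's profit, the monotonicity of the weight $\Phi_K$ described in
Section~\ref{sec:optimal}, and the elementary arguments that locate the best
floor. All three are proved here, and no result of that paper is assumed. Our
contribution is the profit comparison for all types, which makes the control
problem unnecessary. Zou uses this inequality only at the lowest cost, when that
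type is unconstrained, to check transversality.

\smallskip
\noindent{\it Indirect Utilities and Majorization.}
Working with the agent's indirect utility is an established method in
delegation. \citet{KMS21} express incentive compatibility through majorization.
\citet{Kleiner26} identifies feasible indirect utilities with the convex
functions below the full-discretion payoff, integrates the objective by parts,
and obtains optimality conditions on each pooling region, with an application to
monopoly regulation. \citet{AU25} develop this approach for type-dependent
outside options. Lemma~\ref{lem:profit} is in the same spirit. It gives an upper
bound that a floor attains at all types simultaneously, so we need neither a
characterization of the feasible set nor conditions on pooling regions. The step
from profits to welfare is the classical tangent-line proof of majorization
inequalities of the Hardy--Littlewood--P\'olya and Karamata type; see
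\citet{MOA11} for these inequalities.

\paragraph{Organization.}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:prelim} states
the profit comparison. Section~\ref{sec:optimal} turns to the theorem,
Section~\ref{sec:ext} to lotteries and money burning, and
Section~\ref{sec:conclusion} to closing remarks. The appendices contain the
complete proofs.

\section{Environment}\label{sec:model}

The model is that of \citet{Zou26}. A firm privately knows its marginal cost
$\theta\in[\tl,\tu]\subseteq\mathbb R_+$, which has distribution $F$ and density
$f$. It builds capacity $k\ge0$ at cost $c(k)$ and then sells any quantity
$q\in[0,\min\{k,\qmax\}]$ at the price $P(q)$, where $0<\qmax<\infty$. Revenue
and consumer surplus are
\[
R(q):=qP(q),\qquad S(q):=\int_0^qP(x)\dd x-R(q).
\]
Welfare is consumer surplus plus $\alpha\in[0,1]$ times profit. We maintain
Zou's assumptions throughout.

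\begin{assumption}\leavevmode\label{asm}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item On $(0,\qmax)$, $P$ is $C^2$, $P'<0$, and $R''<0$.
\item $R$ is strictly concave on $[0,\qmax]$. The functions $R$ and $S$ are
finite and are continuous at zero, where both vanish.
\item $c$ is $C^2$ on $[0,\infty)$, $c(0)=0$, and $c',c''>0$ on $(0,\infty)$.
Marginal revenue satisfies $R'(0+)>\tu+c'(0)$ and $R'(\qmax-)<\tl$.
\item $f$ is positive and absolutely continuous on $[\tl,\tu]$.
\end{enumerate}
\end{assumption}

Define the \emph{continuation output} $q^c(\theta)$ and the \emph{laissez-faire
output} $\qlf(\theta)$ by
\[
R'(q^c(\theta))=\theta,\qquad R'(\qlf(\theta))-c'(\qlf(\theta))=\theta .
\]
By Assumption~\ref{asm} and the inverse function theorem, both are well defined,
$C^1$, and strictly decreasing on $[\tl,\tu]$, with $0<\qlf<q^c<\qmax$. A firm
with capacity $k$ produces $\min\{k,q^c(\theta)\}$ and earns
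\[
\pi(k,\theta):=\max_{0\le q\le\min\{k,\qmax\}}\{R(q)-\theta q\}-c(k).
\]
This function is continuous and is nonincreasing in $\theta$. Its slope in $k$
is $R'(k)-\theta-c'(k)$ up to $q^c(\theta)$ and $-c'(k)$ afterward. Hence
$\pi(\cdot,\theta)$ is strictly concave, starts at zero, peaks at
$\qlf(\theta)$, and tends to $-\infty$. Write $\hat q:=\qlf(\tu)$, and let
$\Kbar>\hat q$ be the positive solution of $\pi(\Kbar,\tu)=0$.

\paragraph{Regulator's Problem.}
The regulator offers a menu of capacities that includes zero and makes no
transfers. The firm's choices form a \emph{mechanism}
$k\colon[\tl,\tu]\to\mathbb R_+$, with output
$q(\theta):=\min\{k(\theta),q^c(\theta)\}$ and profit
$\Pi(\theta):=\pi(k(\theta),\theta)$. A mechanism is \emph{feasible} if, for all
types $\theta$ and $t$,
\begin{align}
\Pi(\theta)&\ge\pi(k(t),\theta),\label{IC}\tag{IC}\\
\Pi(\theta)&\ge0.\label{IR}\tag{IR}
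\end{align}
It is \emph{optimal} if it is feasible and maximizes
\[
J(k):=\int_{\tl}^{\tu}\bigl[S(q(\theta))+\alpha\Pi(\theta)\bigr]f(\theta)\dd\theta
\]
among feasible mechanisms.\footnote{\citet{Zou26} also requires $k(\cdot)$ to be
piecewise $C^1$. We impose no regularity, since Lemma~\ref{lem:envelope} makes
$J$ well defined for every feasible mechanism. The optimum we obtain is
piecewise $C^1$, so it is optimal in the smaller class as well.}

\section{Preliminary Analysis}\label{sec:prelim}

A \emph{capacity floor} is a menu $\{0\}\cup[K,\infty)$. For
$K\in[\hat q,\Kbar]$, the best capacity in $[K,\infty)$ and the resulting output
and profit are
\begin{gather*}
k_K(\theta):=\max\{K,\qlf(\theta)\},\qquad
q_K(\theta):=\min\{k_K(\theta),q^c(\theta)\},\\
\Pi_K(\theta):=\pi(k_K(\theta),\theta)=\max_{x\ge K}\pi(x,\theta).
\end{gather*}
Since $\Pi_K(\theta)\ge\Pi_K(\tu)=\pi(K,\tu)\ge0$, no type gains by shutting
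down. The floor therefore implements the feasible mechanism $k_K$, in which all
types operate. The case $K=\hat q$ is laissez faire.

We first record the familiar envelope formula \citep[see][]{MS02}.

\begin{lemma}\label{lem:envelope}
Under \eqref{IC}, $q$ is nonincreasing and
$\Pi(\theta)=\Pi(\tu)+\int_\theta^{\tu}q(t)\dd t$ for every $\theta$.
\end{lemma}

The next lemma is the main step. Among the feasible mechanisms that give the
highest-cost type a given profit, a floor is best for all types at once.

\begin{lemma}\label{lem:profit}
For every feasible mechanism there is $K\in[\hat q,\Kbar]$ such that
\[
\Pi_K(\tu)=\Pi(\tu)\qquad\text{and}\qquad
\Pi_K(\theta)\ge\Pi(\theta)\quad\text{for every }\theta .
\]
\end{lemma}

The reason is single crossing. The floor removes only small capacities, and
these appeal most to the highest-cost type, which by construction loses nothing.
The lemma does not involve the cost distribution or the regulator's objective.

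\section{Optimal Capacity Control}\label{sec:optimal}

We can now state the main result, Theorem~1 of \citet{Zou26}.

\begin{theorem}\label{thm:floor}
Suppose that
\begin{equation}
-\frac{f'}{f}\le\frac{\alpha}{-\hat qP'(\hat q)}\ \text{ a.e.\ on }[\tl,\tu],
\qquad P'(q)+qP''(q)\ge0\ \text{ on }(0,\qmax).
\label{FL}\tag{FL}
\end{equation}
Then an optimal mechanism is implemented by a floor $\{0\}\cup[K^*,\infty)$ with
$\qlf(\tu)<K^*\le q^c(\tl)$. This floor satisfies $\pi(K^*,\tu)\ge0$, and all
types operate under it.
\end{theorem}

Because $S'(q)=-qP'(q)>0$, condition \eqref{FL} says that
$f'\ge-\alpha f/S'(\hat q)$ almost everywhere and that $S$ is concave.

\paragraph{Why the regulator agrees with the firm.}
The floor of Lemma~\ref{lem:profit} need not raise the output of every type.
Together, however, the two lemmas give
\[
\int_\theta^{\tu}q_K(t)\dd t\ \ge\ \int_\theta^{\tu}q(t)\dd t
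\qquad\text{for every }\theta .
\]
In this cumulative sense, the floor can only add output or move it toward
higher-cost types. Now hold the highest-cost type's profit fixed. At the floor,
the regulator values a marginal unit of output from type $\theta$ at
\[
\Phi_K(\theta):=
\underbrace{S'(q_K(\theta))f(\theta)}_{\text{consumer surplus}}
+\underbrace{\alpha F(\theta)}_{\text{rents of lower-cost types}} .
\]
This weight is positive, so she welcomes added output. Under \eqref{FL} it is
nondecreasing, so she also welcomes a move toward higher costs. Concavity of $S$
makes this marginal comparison a global one. Appendix~\ref{app:theorem} carries
out the calculation.

\section{Extensions}\label{sec:ext}

Lotteries and money burning are the usual additional instruments in delegation
\citep{KM09,AB13}. Suppose that a report $\theta$ leads to a random capacity
$\tilde k\ge0$ and a wasted expenditure $b(\theta)\ge0$, both depending
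measurably on the report. Write $\E_\theta$ for the expectation under this
lottery, and assume $\E_\theta[c(\tilde k)]<\infty$. The firm sees $\tilde k$
before it chooses output, so its truthful profit is
$\Pi(\theta):=\E_\theta[\pi(\tilde k,\theta)]-b(\theta)$. Feasibility now means
that $\Pi(\theta)\ge0$ and $\Pi(\theta)\ge\E_t[\pi(\tilde k,\theta)]-b(t)$ for
all $\theta$ and $t$. Welfare at type $\theta$ is
$\E_\theta[S(\min\{\tilde k,q^c(\theta)\})]+\alpha\Pi(\theta)$.

\begin{proposition}\label{prop:lottery}
Under \eqref{FL}, the floor of Theorem~\ref{thm:floor} remains optimal when
lotteries and money burning are allowed.
\end{proposition}

Profit and output are both concave in capacity. The proof of
Lemma~\ref{lem:profit} therefore goes through when the mean of a type's lottery
takes the place of its capacity.

\section{Conclusion}\label{sec:conclusion}

The optimality of a capacity floor rests on two separate facts. Once the profit
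of the least efficient firm is fixed, incentive compatibility makes a floor a
best policy for every type of firm. Condition \eqref{FL} then ensures that it is
a best policy for the regulator too. Neither step requires knowing which types
leave capacity idle.

\appendix

\section{Proofs of the Preliminary Results}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
Type $t$ can copy both the capacity and the output of type $\theta$, so
\begin{equation}
\Pi(t)\ge\Pi(\theta)-(t-\theta)q(\theta).\label{eq:copy}
\end{equation}
For $\theta<t$, using this in both directions gives
$q(t)\le[\Pi(\theta)-\Pi(t)]/(t-\theta)\le q(\theta)$. Thus the bounded function
$q$ is nonincreasing, $\Pi$ is Lipschitz, and $\Pi'=-q$ wherever $q$ is
continuous, hence almost everywhere. Integrating gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profit}]
Since $\pi(\Kbar,\tu)=0\le\Pi(\tu)\le\pi(\hat q,\tu)$, some $K\in[\hat q,\Kbar]$
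satisfies $\Pi(\tu)=\pi(K,\tu)=\Pi_K(\tu)$. Fix $\theta$ and put $x:=k(\theta)$.
If $x\ge K$, then $\pi(x,\theta)\le\Pi_K(\theta)$ by the definition of $\Pi_K$.
If $x<K$, apply Lemma~\ref{lem:envelope} to the constant schedules $x$ and $K$,
which trivially satisfy \eqref{IC}:
\begin{align}
\pi(x,\theta)
&=\pi(x,\tu)+\int_\theta^{\tu}\min\{x,q^c(t)\}\dd t\label{eq:const}\\
&\le\pi(K,\tu)+\int_\theta^{\tu}\min\{K,q^c(t)\}\dd t
=\pi(K,\theta)\le\Pi_K(\theta).\notag
\end{align}
The first inequality uses $\pi(x,\tu)\le\Pi(\tu)=\pi(K,\tu)$, which is
\eqref{IC} for type $\tu$ in the given mechanism. In both cases
$\Pi(\theta)=\pi(x,\theta)\le\Pi_K(\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:floor}}\label{app:theorem}

Step~1 reduces the problem to floors, and Step~2 selects one.

\medskip
\noindent{\bf Step 1: Every feasible mechanism is weakly dominated by a floor.}
Let $k$ be feasible, take $K$ from Lemma~\ref{lem:profit}, and put
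\[
D(\theta):=\Pi_K(\theta)-\Pi(\theta),\qquad m(\theta):=S'(q_K(\theta)).
\]
By the two lemmas, $D$ is Lipschitz, $D\ge0$, $D(\tu)=0$, and $D'=q-q_K$ almost
everywhere.

The function $q_K$ is Lipschitz and nonincreasing, with values in
$[\hat q,q^c(\tl)]$. On that interval $S'$ is $C^1$, positive, and, by
\eqref{FL}, nonincreasing. So $m$ is Lipschitz and nondecreasing, with
$0<m\le S'(\hat q)$. Hence $mf$ is absolutely continuous, and \eqref{FL} gives
\begin{equation}
(mf)'\ \ge\ mf'\ \ge\ -\frac{m}{S'(\hat q)}\,\alpha f\ \ge\ -\alpha f
\qquad\text{a.e.}\label{eq:weight}
\end{equation}
Since $S$ is concave on $[0,\qmax)$, we have $S(q_K)-S(q)\ge m\,(q_K-q)=-mD'$
almost everywhere. Integrating by parts and using $D(\tu)=0$, $D\ge0$, and
\eqref{eq:weight}, we obtain
\begin{align*}
J(k_K)-J(k)&\ge\int_{\tl}^{\tu}(\alpha D-mD')f\dd\theta\\
&=m(\tl)f(\tl)D(\tl)+\int_{\tl}^{\tu}\bigl[\alpha f+(mf)'\bigr]D\dd\theta\ \ge\ 0 .
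\end{align*}

\medskip
\noindent{\bf Step 2: The best floor.}
The integrand of $J(k_K)$ is continuous in $(K,\theta)$ on the compact set
$[\hat q,\Kbar]\times[\tl,\tu]$. So $K\mapsto J(k_K)$ is continuous and has a
smallest maximizer $K^*$ on $[\hat q,\Kbar]$. By Step~1, $k_{K^*}$ is optimal.
As $K^*\in[\hat q,\Kbar]$, we have $\pi(K^*,\tu)\ge0$, and the floor implements
$k_{K^*}$ with all types operating.

If $K^*>q^c(\tl)$, lowering the floor to $q^c(\tl)$ would leave every output
unchanged and raise every profit, giving a smaller maximizer. Hence
$K^*\le q^c(\tl)$.

Finally, every type fully uses a capacity $y\in(0,q^c(\tu))$. The derivative in
$y$ of welfare at type $\theta$ is then
\[
S'(y)+\alpha\bigl[R'(y)-c'(y)-\theta\bigr]
\ \ge\ S'(y)+\alpha\bigl[R'(y)-c'(y)-\tu\bigr].
\]
The right side is continuous and equals $S'(\hat q)>0$ at $y=\hat q$. It is
therefore positive on $[\hat q,K]$ for some $K$ with
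$\hat q<K<\min\{\Kbar,q^c(\tu)\}$. Raising the floor from $\hat q$ to $K$ affects
only the types with $\qlf(\theta)\in[\hat q,K)$. They have positive probability,
and their capacity rises from $\qlf(\theta)$ to $K$. Thus
$J(k_K)>J(k_{\hat q})$, and so $K^*>\hat q$.\hfill\qedsymbol

\section{Proof of Proposition~\ref{prop:lottery}}

Take a feasible mechanism with lotteries and money burning, and let
$q(\theta):=\E_\theta[\min\{\tilde k,q^c(\theta)\}]$ be expected output. Type $t$
can report $\theta$ and copy that type's output after each realization. So
\eqref{eq:copy} holds, and with it the conclusion of Lemma~\ref{lem:envelope}.

We still have $0\le\Pi(\tu)\le\pi(\hat q,\tu)$, so we can choose
$K\in[\hat q,\Kbar]$ with $\pi(K,\tu)=\Pi(\tu)$. Fix $\theta$ and let
$x:=\E_\theta[\tilde k]$, which is finite because $c$ grows at least linearly.
If $x\ge K$, then $b\ge0$ and Jensen's inequality give
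$\Pi(\theta)\le\pi(x,\theta)\le\Pi_K(\theta)$. If $x<K$, take expectations in
identity \eqref{eq:const}, which holds for every capacity:
\begin{align*}
\Pi(\theta)
&=\E_\theta[\pi(\tilde k,\tu)]-b(\theta)
+\int_\theta^{\tu}\E_\theta[\min\{\tilde k,q^c(t)\}]\dd t\\
&\le\Pi(\tu)+\int_\theta^{\tu}\min\{K,q^c(t)\}\dd t
=\pi(K,\theta)\le\Pi_K(\theta).
\end{align*}
The first inequality uses the incentive constraint of type $\tu$ and
$\E_\theta[\min\{\tilde k,q^c(t)\}]\le\min\{x,q^c(t)\}$. The conclusion of
Lemma~\ref{lem:profit} therefore holds as well.

By concavity of $S$, expected welfare is at most
$\int_{\tl}^{\tu}[S(q)+\alpha\Pi]f\dd\theta$. Step~1 of
Appendix~\ref{app:theorem} uses only the conclusions of the two lemmas and
$0\le q<\qmax$, so it bounds this integral by $J(k_K)\le J(k_{K^*})$.
\hfill\qedsymbol

\end{document}
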